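# The h-principle for horizontal knots: arbitrary growth, and dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the parametric h-principle for regular horizontal knots in every bracket-generating distribution in dimension at least four, with no assumption on the growth vector. We also prove it in dimension three whenever the contact condition changes sign. For coorientable plane fields on closed 3-manifolds, we show that this condition is necessary.

## 1. Introduction

Let $M$ be a connected $n$-manifold without boundary, and let $D\subsetneq TM$ be a smooth bracket-generating subbundle. A curve is *horizontal* if it is tangent to $D$. A horizontal path is *regular* if the endpoint map is a submersion at it. A loop on $S^1=\mathbb R/\mathbb Z$ is regular if it is regular as a path on $[0,1]$. Singular curves are excluded because they can be rigid [BH].

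We compare two spaces, both with the $C^\infty$ topology.

- $\mathcal E(D)$ consists of the regular horizontal embeddings $S^1\to M$.
- $\mathcal F(D)$ consists of the *formal* horizontal embeddings $(\gamma,F_s)$. Here $\gamma$ is an embedding, and $F_s$, $s\in[0,1]$, is a path of nowhere-zero vector fields along $\gamma$ with $F_0=\gamma'$ and $F_1\in D$.

Constant paths give an inclusion $\mathcal E(D)\subset\mathcal F(D)$.

### Previous results

To my knowledge, the best known result is due to Martínez-Aguinaga and del Pino [MP, Theorem 1.4]: the inclusion is a weak homotopy equivalence **if $n\ge4$ and $D$ has constant growth vector**. It extends Gromov's theorem for contact structures in dimension at least five [Gr, EM], and the Engel case of Casals and del Pino [CP].

Constant growth is a strong restriction. For a plane field on a 4-manifold it means Engel. On a 3-manifold it means contact, where the h-principle is known to fail [Be].

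### New results

If $n=3$, write $D=\ker\alpha$ locally. The form $\alpha\wedge d\alpha$ is well defined up to a positive factor, and it is nonzero on the dense set of *contact points*. We say that $D$ *changes sign* if this form takes both signs on some embedded open ball. Otherwise $M$ has an orientation with $\alpha\wedge d\alpha\ge0$, and $D$ is a *confoliation* [ET].

**Theorem A.** *Let $D$ be bracket-generating. Suppose that $n\ge4$, or that $n=3$ and $D$ changes sign. Then $\mathcal E(D)\to\mathcal F(D)$ is a weak homotopy equivalence.*

**Theorem B.** *Let $D$ be a coorientable bracket-generating confoliation on a closed 3-manifold. Then $\pi_0\mathcal E(D)\to\pi_0\mathcal F(D)$ is not bijective.*

So a coorientable bracket-generating plane field on a closed connected 3-manifold satisfies the h-principle **if and only if** it changes sign. Theorem A also applies to the Martinet distribution $\ker(dz-x^2dy)$ on $\mathbb R^3$. A sign change in one arbitrarily small ball makes all regular horizontal knots flexible.

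### Method

The main device is an explicit family of embedded horizontal zigzags, called a *pump*. It produces a definite displacement inside an arbitrarily thin neighbourhood of a hypersurface. Pumps play the role of the tangles and controllers of [MP], and their rapid oscillation is in the spirit of convex integration [Gr]. Their embeddedness follows from Rolle's theorem. We do not use the main theorem of [MP].

Families of smooth objects are continuous in the $C^\infty$ topology, unless called smooth.

## 2. Preliminaries

Fix a metric, and let $\mathcal A$ be the space of embedded loops making an angle less than $\pi/4$ with $D$. The segment from $\gamma'$ to its orthogonal projection on $D$ gives inclusions $\mathcal E(D)\subset\mathcal A\subset\mathcal F(D)$. We use Gromov's theorem on directed embeddings [Gr, EM], in the form recorded in [MP, Lemmas 3.2 and 3.3]:

**(G)** *For any subbundle $D$ of rank at least two, $\mathcal A\to\mathcal F(D)$ is a weak homotopy equivalence.*

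We also use the standard description of regularity [Mo]. For an orbit segment $\sigma$ of a horizontal vector field, the image of the differential of the endpoint map is spanned by the spaces $D_{\sigma(t)}$, transported to the endpoint by the flow. So $\sigma$ is singular exactly when it carries a nonzero flow-invariant covector field annihilating $D$. Regularity is open, and a curve with a regular subarc is regular. If $n=3$, an embedded horizontal curve is regular exactly when it contains a contact point.

In the next lemma, $t:N\to S^1$ is an open disc bundle. Orbits of vector fields with $dt>0$ are parametrised by $t$.

**Lemma 1.** *Let $(D_p,V_p,\sigma_p)$ be a compact family, where $V_p$ is a section of a distribution $D_p$ on $N$ with $dt(V_p)>0$, and $\sigma_p$ is a regular orbit over $[t',t'']$. There are finitely many families $E_{p,i}$ of sections of $D_p\cap\ker dt$, supported over $(t',t'')$, with the following property.*

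*For $\tilde V$ near $V_p$, and $y$ near $\sigma_p(t')$ in its fibre, there is $v=v(p,\tilde V,y)$ such that the orbit of $\tilde V+\sum v_iE_{p,i}$ starting at $y$ ends at $\sigma_p(t'')$. The function $v$ is continuous and vanishes at $(p,V_p,\sigma_p(t'))$.*

*Proof.* Take the $E_{p,i}$ to be orthogonal projections of fixed vector fields to $D_p\cap\ker dt$. By regularity and compactness, finitely many suffice to make the map from $v$ to the endpoint a submersion to the fibre at $v=0$, for all $p$. Apply the implicit function theorem on the orthogonal complement of the kernel of its differential. ∎

Projecting the vector fields to a perturbed distribution, the same proof shows that paths of regular horizontal knots persist under small perturbations of the distribution.

The next lemma is a variant of genericity results of Sontag [So] and Coron [Co]; compare [PS, Bh].

**Lemma 2.** *Let $D_p$ be a smooth family of bracket-generating distributions on an $n$-manifold, with $p$ in a manifold $P$, and let $\nu>\dim P+2n$. Let $X_p,Y_p,S_{p,1},\dots,S_{p,m}$ be smooth families of horizontal fields. Suppose that the $\nu$-jets of the $S_{p,j}$ span the $\nu$-jets of sections of $D_p$ at every point. Put*
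$$X'_p=X_p+\sum b_jS_{p,j},\qquad Y'_p=Y_p+\sum b'_jS_{p,j}.$$
*For almost every $(b,b')$, the following holds for all $p$: no nonconstant orbit segment of $X'_p$ carries a nonzero flow-invariant covector field annihilating $Y'_p$. In particular, all such segments are regular.*

*Proof.* We use countably many charts with local frames $e_i$ of $D_p$. Write $X'=\sum x_ie_i$ and $Y'=\sum y_ie_i$. For a vector field $B$, let $h_B(\lambda)=\lambda(B)$, and let $\hat B$ be its cotangent lift. Then $\hat e_ih_B=h_{[e_i,B]}$.

Suppose that a forbidden covector field $\lambda$ exists, and shorten its segment to lie in one chart. There are two cases.

*Case 1: $\lambda$ does not annihilate $D_p$ identically.* Put $h_i=h_{e_i}$, $w_i=y_i$ and $\Xi=\widehat{X'}$.

*Case 2: $\lambda$ annihilates $D_p$ identically.* Then $\lambda$ is an orbit of $\Xi=\sum x_i\hat e_i$, because this field agrees with $\widehat{X'}$ on the annihilator of $D_p$. Take a shortest right-nested bracket of the $e_i$ on which $\lambda$ does not vanish identically. It has the form $[e_{i_0},B]$, with $h_B=0$ along $\lambda$. Put $h_i=h_{[e_i,B]}$ and $w_i=x_i$, so that $\sum w_ih_i=\Xi h_B$.

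In both cases $f=\sum w_ih_i$ vanishes along the $\Xi$-orbit $\lambda$, and $(h_i)\ne0$ at some point of that orbit. At that point
$$\Xi f=\Xi^2f=\dots=\Xi^\nu f=0.\tag{1}$$
In coordinates,
$$\Xi^jf=\sum_i h_i\,d^jw_i(X',\dots,X')+(\text{terms containing only derivatives of $w$ of order}<j).$$
Hence, where $X'\neq0$ and $(h_i)\ne0$, the equations (1) are independent with respect to $b'$ in Case 1, and with respect to $b$ in Case 2. They define a submanifold of codimension $\nu$ in the space of $(p,\lambda,b,b')$. Its projection to the $(b,b')$-space has measure zero. There are only countably many charts and brackets $B$. ∎

Suitable fields $S_{p,j}$ exist over relatively compact sets, which is all we need.

## 3. Pumps

Put $r=n-2$, $Z=[-1,1]^r$ and $Q=[-1,1]\times Z$. A *comb* is an open set $W\subset\mathbb R\times\mathbb R^r$ containing $Q$, such that every nonempty slice $W_z=\{\tau:(\tau,z)\in W\}$ is an interval containing $0$.

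Let $C_k:(-\delta,\delta)\times W\to\mathbb R^r$ be a uniformly bounded family of smooth maps, with $k$ in a compact metric space $U$. Put $\Lambda=1+\sup|C_k|$. A *lift* of a plane curve $(u(s),\tau(s))$ is a curve $(u,\tau,z)$ with
$$z'=C_k(u,\tau,z)\,u'.$$
Lifts are tangent to the span of $\partial_\tau$ and $\partial_u+C_k\partial_z$.

A *block* over $[u_0,u_1]$, of height $\bar\tau\in[-1,1]$, is an embedded lift, parametrised by $s\in[u_0,u_1]$, such that:

- $(u,\tau)=(s,\bar\tau)$ near both ends;
- $u_0<u(s)<u_1$ for interior $s$.

Its *entry* is $z(u_0)$ and its *exit* is $z(u_1)$. It is *trivial* if $(u,\tau)=(s,\bar\tau)$ throughout. Blocks of equal height over adjacent intervals, with matching exit and entry, concatenate to a block.

A *bend* of a curve $c$ in $\mathbb R^r$ is a triple $\tau_1<\tau_2<\tau_3$ such that $c(\tau_2)$ is not on the segment $[c(\tau_1),c(\tau_3)]$. Its *legs* are $c(\tau_1)-c(\tau_2)$ and $c(\tau_3)-c(\tau_2)$. Call $c$ *rich* if every vector is a nonnegative combination of legs of bends. Finitely many legs then suffice, so richness is an open condition.

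**Proposition 3.** *Suppose that $\tau\mapsto C_k(0,\tau,z)$ is rich on $W_z$ for all $(k,z)\in U\times Z$. Let $Z_0\subset\operatorname{int}Z$ be compact and convex, and let $\epsilon>0$. For all small $\eta>0$ there is a family of blocks over $[0,\eta]$, parametrised by*
$$(k,\bar\tau,z,z^*)\in U\times[-1,1]\times Z_0\times Z_0,$$
*with height $\bar\tau$, entry $z$, and exit within $\epsilon$ of $z^*$. The block is trivial when $z=z^*$.*

*Proof.* **Step 1: available vectors.** Fix $(k_0,z_0)\in U\times Z$. Call $w\in\mathbb R^r$ *available* at this point if, for every $\kappa>0$, there are a neighbourhood $O$ of $(k_0,z_0)$ in $U\times\mathbb R^r$ and numbers $\lambda_0,\delta_0>0$ with the following property.

Over every interval $[u_0,u_1]\subset[0,\delta_0]$ there is a family of blocks, parametrised by $(k,z)\in O$, the height $\bar\tau$, and a *strength* $\lambda\in[0,\lambda_0]$. They have entry $z$, are trivial for $\lambda=0$, and have exit $z^+$ satisfying
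$$|z^+-z-\lambda w|\le\kappa\lambda+\Lambda(u_1-u_0).\tag{2}$$
We call such a family a *pump*. Note that $O$ and $\lambda_0$ do not depend on how short the interval is.

Available vectors form a convex cone. For multiples, rescale $\lambda$. For sums, put two pumps over the two halves of the interval, and shrink $O,\lambda_0,\delta_0$ so that the first exit is an allowed second entry.

**Step 2: legs are available.** Let $c(\tau)=C_{k_0}(0,\tau,z_0)$. Take a bend, and let $w=c(\tau_i)-c(\tau_2)$ with $i\in\{1,3\}$. Choose a linear function $\ell$ and a number $\mu$ with
$$\ell c(\tau_2)<\mu<\min\{\ell c(\tau_1),\ell c(\tau_3)\}.$$

All plane curves below have $\tau$ in a fixed compact subinterval of $W_{z_0}$, and satisfy $\int|u'|\le\delta_0+2\lambda_0$. So for small $O,\lambda_0,\delta_0$ their lifts exist, and $z$ stays as close to $z_0$ as we wish. We can therefore fix these data, and disjoint neighbourhoods $G_j$ of $\tau_j$, so that whenever $\tau\in G_j$ on a lift,
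$$|C_k-c(\tau_j)|<\kappa/2,\qquad \operatorname{sign}(\ell C_k-\mu)=\operatorname{sign}(\ell c(\tau_j)-\mu).\tag{3}$$

Divide $[u_0,u_1]$ into five equal intervals $I_1,\dots,I_5$, and choose an integer $m$ with $\lambda_0/m<|I_4|$. Choose three smooth functions.

- The function $\tau^0$ equals $\bar\tau$ near $u_0$ and $u_1$, and equals $\tau_1$ on $I_2\cup I_4$. On $I_3$ it makes $m$ round trips from $\tau_1$ to $\tau_3$ and back, with no other critical values. It depends on $\bar\tau$ affinely, and only over $I_1\cup I_5$.
- The function $u^0$ is nondecreasing and equals $s$ outside $I_3$. On $I_3$, its derivative is positive where $\tau^0\in\{\tau_1,\tau_3\}$, and zero where $\tau^0\notin G_1\cup G_3$.
- The function $\psi$ is supported in $I_3$. In each round trip it rises monotonically from $0$ to $1/m$ while $\tau^0\in G_i$, and then falls monotonically to $0$ while $\tau^0\in G_2$. Elsewhere its derivative is zero.

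For $0\le\lambda\le\lambda_0$, consider the lift of $(u,\tau)=(u^0+\lambda\psi,\tau^0)$. It is immersed, because $u'>0$ wherever $\tau'=0$.

On $I_2\cup I_3\cup I_4$, put $h=\ell(z)-\mu u$. By (3),
$$h'=(\ell C_k-\mu)u'\ge0,\qquad\text{and}\qquad h'>0\ \text{ wherever }\tau'=0.$$
If $\tau(s_1)=\tau(s_2)$ with $s_1<s_2$ in this interval, Rolle's theorem gives $h(s_1)<h(s_2)$. So the lift is injective there. Moreover, $u$ maps $I_2\cup I_3\cup I_4$ into itself and is the identity outside it. The lift is therefore a block.

The total rise and the total fall of $\psi$ both equal $1$. Integrating $z'=C_ku'$ and using (3) gives
$$|z^+-z-\lambda w|\le\kappa\lambda+(\Lambda-1)(u_1-u_0).$$

It remains to start the family at the trivial block. Interpolate linearly from $(s,\bar\tau)$ to $(u^0,\tau^0)$. Before the final moment $u'>0$, so all the lifts are blocks, and they displace $z$ by at most $(\Lambda-1)(u_1-u_0)$. Put $\lambda_1=(u_1-u_0)/|w|$. Run this interpolation for $0\le\lambda\le\lambda_1$, and afterwards use the family above with parameter $\lambda-\lambda_1$. The result satisfies (2).

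By richness, every vector is available at every point of $U\times Z$.

**Step 3: iteration.** Write $z^*-z=\sum_wa_ww$, where $w$ runs over the standard basis vectors and their negatives, and $a_w=\max(0,\langle z^*-z,w\rangle)$. Then $\sum a_w\le2r$.

Given $\kappa$, cover $U\times Z$ by finitely many open sets $O_j$ on which pumps for all these $w$ exist. Let $\varphi_j$ be a subordinate partition of unity, and let $\eta$ be smaller than all the numbers $\delta_0$.

Divide $[0,\eta]$ into $L$ equal *rounds*, and divide each round into intervals indexed by the pairs $(j,w)$. In a round starting at $\zeta\in Z$, apply the pumps successively with strengths $\varphi_j(k,\zeta)a_w/L$. Use the trivial block when the strength is zero.

Within a round, the entries differ from $\zeta$ by at most a constant times $1/L$. So for large $L$, the pump $(j,w)$ is defined whenever $(k,\zeta)$ is near $\operatorname{supp}\varphi_j$. The construction is therefore well defined and continuous.

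By (2), each round adds $(z^*-z)/L$, with error at most $(2r\kappa+\Lambda\eta)/L$. Take $\kappa$ and $\eta$ so small that $2r\kappa+\Lambda\eta$ is less than both $\epsilon$ and the distance from $Z_0$ to $\partial Z$. Inductively, all rounds start in $Z$, and the final error is less than $\epsilon$. If $z=z^*$, all strengths vanish. ∎

## 4. Reduction of Theorem A to a local statement

Let $K$ be a closed disc of dimension $d\geq 0$. It suffices to deform any map $(K,\partial K)\to(\mathcal F(D),\mathcal E(D))$, through maps of pairs, into $\mathcal E(D)$. By (G), we may assume that it is a family $\gamma_k\in\mathcal A$.

### A fixed tube

Take thin normal tubes around a smooth family closely approximating $\gamma_k$. By isotopy extension, a smooth family of diffeomorphisms of $M$ identifies them fibrewise with one closed disc bundle $t:\bar N\to S^1$, with interior $N$.

Pulling back by these diffeomorphisms replaces $D$ by a smooth family $D_k$, transverse to the fibres. After a small reparametrisation, each $\gamma_k$ is a section of $N$, and $dt>0$ on its formal derivative $F_s$.

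If $n=3$, take the tubes so thin that each $D_k$ changes sign along some embedded arc in $M\setminus\bar N$. This is possible because removing a knot does not disconnect a ball, and $K$ is compact.

Choose projections $\Pi_k:TM\to D_k$ with $dt\circ\Pi_k=dt$ on $N$. Call an embedding *admissible* if, at each time, it is horizontal or it lies in $N$ with $dt(\gamma')>0$. The segment from $\gamma'$ to $\Pi_k\gamma'$ makes it a formal horizontal embedding. For $\gamma_k$, this formal structure is linearly homotopic to the given one, relative to $\partial K$. So it suffices to deform $\gamma_k$ through admissible embeddings.

### A field with regular orbits

Choose a family of horizontal fields $V_k$ on $\bar N$, with $dt(V_k)=1$, having $\gamma_k$ as an orbit for $k\in\partial K$. We can also arrange:

$(*)$ *Every orbit segment of $V_k$ in $N$ is regular.*

To see this, apply Lemma 1 to the paths $\gamma_k$, $k\in\partial K$, over $[0,1]$. By their construction, the fields $E_{k,i}$ are defined and smooth for all $k\in K$. Approximate $V_k$ by a smooth family, and apply Lemma 2 with parameter $p=(k,v)$ and fields $S_{p,j}$ independent of $v$. This gives $V'_k$, arbitrarily close to $V_k$, such that all orbit segments of $V'_k+\sum v_iE_{k,i}$ are regular, for all $k$ and $v$.

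Apply Lemma 1 along the segment from $V_k$ to $V'_k$. For $k\in\partial K$, it deforms $\gamma_k$ slightly, through regular horizontal sections, to a closed orbit of $V'_k+\sum v_i(k)E_{k,i}$. Extend this deformation of sections, and the function $v(k)$, continuously over $K$. Normalising the resulting fields gives $(*)$.

### Slots and rooms

The bundle $D_k\cap\ker dt$ has positive rank. So each fibre $t^{-1}(t_0)$ has a chart $(\tau,z)\in(-5,5)^{n-1}$ around $\gamma_k(t_0)$ in which $\partial_\tau$ is horizontal. By compactness there is $\rho>0$ such that, for every $(k,t_0)$, such a chart can be chosen with the closed $\rho$-ball around $\gamma_k(t_0)$ inside $\operatorname{int}Q$. Let $T_k\subset N$ be the tube formed by these balls.

Subdivide $S^1$ into intervals $I=[t',t'']$. For $a\in[0,1]$, let $\sigma_{k,a}:I\to N$ be the $V_k$-orbit through $\gamma_k((1-a)t'+at'')$. Take the subdivision so fine that these orbits exist and lie in $\operatorname{int}T_k$. Divide each $I$ into consecutive intervals $J_0,\dots,J_{d+1}$, called *slots*.

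We assign to the slots $J$ pairwise disjoint open *rooms* $R_J\subset M$, with $R_J\cap N=N|_{\operatorname{int}J}$. If $n\ge4$, take $R_J=N|_{\operatorname{int}J}$.

If $n=3$, choose finitely many arcs outside $\bar N$ such that every $D_k$ changes sign along one of them. For each slot, take slightly displaced copies of all these arcs. Join them, outside $\bar N$, to a point of $\partial\bar N$ over $\operatorname{int}J$. By general position, the resulting graphs are disjoint for different slots. Let $R_J$ be the union of $N|_{\operatorname{int}J}$ and a thin neighbourhood of its graph. Then, for every $k$, the set $R_J\setminus T_k$ is connected and contains an arc along which $D_k$ changes sign.

**Proposition 4.** *Fix a slot $J$ and $k_0\in K$. For $k$ near $k_0$ and all $a,b\in[0,1]$, there is a family of $D_k$-horizontal embeddings $\Gamma_{k,a,b}:J\to M$ such that:*

1. *$\Gamma_{k,a,b}(\operatorname{int}J)\subset R_J$;*
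2. *$\Gamma_{k,a,b}$ equals $\sigma_{k,a}$ near the left end of $J$, and $\sigma_{k,b}$ near the right end;*
3. *$\Gamma_{k,a,a}=\sigma_{k,a}|_J$.*

We prove this in Section 5.

### Proof of Theorem A

Triangulate $K$ finely. Let $U_j$, $0\le j\le d$, be the union of the open stars, in the barycentric subdivision, of the barycentres of the $j$-simplices. These sets cover $K$, and each is a disjoint union of small open sets. So Proposition 4 gives a family $\Gamma^j$ in the slot $J_j$, defined for all $k\in U_j$.

Take a subordinate partition of unity $\varphi_j$, and put $a_j=\sum_{i<j}\varphi_i(k)$. For $\theta\in[0,1]$, define a loop on each interval $I$ as follows.

- On $J_j$, for $j\le d$, use $\Gamma^j_{k,\theta a_j,\theta a_{j+1}}$. If $k\notin U_j$, use $\sigma_{k,\theta a_j}$. By property 3, this is continuous in $k$.
- On $J_{d+1}$, use the section $t\mapsto\sigma_{k,\theta+(1-\theta)\chi(t)}(t)$. Here $\chi:J_{d+1}\to[0,1]$ is smooth, equal to $0$ near the left end and $1$ near the right end.

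The pieces match smoothly, including at the ends of the intervals $I$. The loops are embedded because the rooms are disjoint, and they are admissible.

At $\theta=0$ they are sections of $N$. They are linearly homotopic to $\gamma_k$, and equal to $\gamma_k$ for $k\in\partial K$. At $\theta=1$ they are horizontal. For $k\in\partial K$ they are horizontal for all $\theta$, since $\sigma_{k,a}$ is then independent of $a$. All these horizontal loops contain an orbit segment of $V_k$, so they are regular by $(*)$. ∎

## 5. Proof of Proposition 4

Let $t_0$ be the midpoint of $J$. A *wall* for $k$ is a chart in $R_J$, with coordinates $(u,\tau,z)\in(-\delta,\delta)\times W$ for some comb $W$, satisfying three conditions.

- **(W1)** The field $\partial_\tau$ and a field $Y=\partial_u+C\partial_z$ are $D_k$-horizontal.
- **(W2)** Near $\{0\}\times Q$ we have $u=t-t_0$ and $Y=V_k$. The set $\{u=0\}\cap T_k$ is the fibre of $T_k$ over $t_0$, and it lies in $\{0\}\times\operatorname{int}Q$.
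- **(W3)** The curve $c_z(\tau)=C(0,\tau,z)$ is rich for every $z\in Z$.

By compactness, (W3) is witnessed by bends in a compact part of $W$. We may therefore shrink $W$ to a suitable relatively compact comb whenever needed.

We use the following *straightening* operation. Start with coordinates on $(-\delta,\delta)\times W$. Let $X,Y$ be horizontal fields with $X=\partial_\tau$ on $\{u=0\}$ and $Yu>0$, or small perturbations of such fields.

1. Replace $u,z$ by the first integrals of $X$ that agree with them on $\{\tau=0\}$.
2. Replace $\tau$ by the first integral of $Y$ that agrees with it on the new hypersurface $\{u=0\}$.
3. Rescale $Y$ so that $Yu=1$.

After shrinking the domain, this gives a chart satisfying (W1). The operation depends continuously on $(X,Y)$, and it does nothing if $X=\partial_\tau$ and $Y$ is already as in (W1).

### 5.1. A wall for $k_0$ suffices

Given a wall for $k_0$, perturb $\partial_\tau$ and $Y$ to fields $X_k\in D_k\cap\ker du$ and $Y_k\in D_k$, with $Y_k=V_k$ near $\{0\}\times Q$. Straightening leaves $u$ unchanged. Since richness is open, it gives a family of walls over a compact neighbourhood $U$ of $k_0$. Shrink them so that they meet $T_k$ only inside $(-\delta,\delta)\times\operatorname{int}Q$, and so that $u=t-t_0$ and $Y_k=V_k$ there.

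Write $\sigma_{k,a}(t_0)=(0,\tau_{k,a},z_{k,a})$. The points $z_{k,a}$ lie in a compact convex set $Z_0\subset\operatorname{int}Z$. Define $\Gamma_{k,a,b}$ in four parts.

1. Follow $\sigma_{k,a}$ until time $t_0$.
2. Over $u\in[0,\eta]$, use the block of Proposition 3 with height $\tau_{k,a}$, entry $z_{k,a}$ and target $z_{k,b}$.
3. Over $u\in[\eta,2\eta]$, lift the graph $\tau=\tau_{k,a}+\chi(u)(\tau_{k,b}-\tau_{k,a})$, with $\chi$ a smooth step function. This changes $z$ by at most $\Lambda\eta$.
4. Continue along $V_k$. For small $\epsilon$ and $\eta$, this orbit is uniformly as close to $\sigma_{k,b}$ as we wish. By $(*)$ and Lemma 1, join it to $\sigma_{k,b}$ over a fixed interval in the right half of $J$, staying inside $T_k$.

Parts 2 and 3 form an embedded arc whose interior lies in the region $0<u<2\eta$ of the wall. Parts 1 and 4 are sections of $T_k$ over $t\le t_0$ and $t\ge t_0+2\eta$, so they miss that region. Hence $\Gamma_{k,a,b}$ is embedded. If $a=b$, every part is a piece of $\sigma_{k,a}$. This proves Proposition 4, given a wall.

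From now on $k=k_0$ is fixed, and we write $D$ for $D_k$.

### 5.2. Walls for $n\ge4$

The first step works in every dimension. Take the fibre chart from Section 4, put $u=t-t_0$ and $Y=V_k$, and extend $\partial_\tau$ to a section $X$ of $D\cap\ker dt$. Straightening gives (W1) and (W2).

Perturb $(X,Y)$ slightly by Lemma 2. Cut off the perturbation so that it vanishes for $|\tau|\le3/2$ and is unaltered for $|\tau|\ge7/4$. Straighten again. We obtain a chart with $W=(-4,4)^{n-1}$, satisfying (W1), (W2) and:

$(**)$ *On no subinterval of $\{|\tau|>2\}$ does $c_z$ lie in an affine hyperplane of $\mathbb R^r$.*

Indeed, suppose that $\ell c_z=\mu$ on such an interval, with $\ell\neq0$. Then $\ell(dz)-\mu\,du$ is a nonzero $X$-invariant covector field annihilating $Y$ there, contrary to Lemma 2.

Now let $n\ge4$, so $r\ge2$. Take $2<\tau<\tau'<4$ with $c_z(\tau)\ne c_z(\tau')$. By $(**)$, the curve leaves the line through these two points both before $\tau$ and after $\tau'$. So both vectors $\pm(c_z(\tau)-c_z(\tau'))$ are legs of bends. By $(**)$ again, these differences span $\mathbb R^r$. This proves (W3).

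### 5.3. Walls for $n=3$

Here $r=1$. In a chart satisfying (W1), we have $D=\ker\alpha$ with $\alpha=dz-C\,du$, and $\alpha\wedge d\alpha$ is $\partial_\tau C$ times a volume form.

Suppose that $c_z'$ has alternating signs at three successive points. Then $c_z$ has one bend whose middle value is strictly largest, and another whose middle value is strictly smallest. So it is rich. We will extend the $\tau$-lines of the chart from 5.2 so that each one sees such an alternation.

**Lemma 5.** *Let $e$ be a compact embedded horizontal arc ending in an open ball $O\subset M^3$. It can be prolonged within $O$, as an embedded horizontal arc, to end in any given nonempty open subset of $O$.*

*Proof.* Choose a frame $X_1,X_2$ of $D$ on $O$ such that $e$ ends as an orbit of $X_1$. Follow $X_1$ a little further. The set $O\setminus e$ is connected. By Chow's theorem [Mo], we can continue in it to the target along finitely many injective orbit segments of $\pm X_1,\pm X_2$.

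Now erase loops. Follow each segment until it first meets a later one, and continue from that point on the last segment containing it. The resulting path is simple. In particular, the two velocities at a corner are never opposite.

Smooth the piecewise constant coefficients of $X_1,X_2$ by convex interpolation over short time intervals, and solve the resulting differential equation. As the intervals shrink, the solutions converge uniformly to the simple path. Near each time, one fixed function has positive derivative along all of them. So they are eventually embedded, and they end in the target. ∎

**A thin box.** Start with the chart satisfying $(**)$. Let $\zeta$ be the first integral of $Y$ that equals $z$ on $\{u=0\}$. In the coordinates $(u,\tau,\zeta)$,
$$D=\ker(d\zeta-p\,d\tau)$$
for a function $p$. It vanishes on $\{u=0\}$, and $\partial_up\ne0$ at contact points.

Let $\Delta=\{u=0,\ |\tau|\le3,\ |\zeta|\le2\}$. The annulus $\Delta\setminus T_k$ does not separate $R_J\setminus T_k$, since one can pass around its outer boundary. Thicken $\Delta$ in the $u$-direction to a closed box $B$. If $B$ is thin enough, then $B\cap\{|\tau|\ge2\}$ misses $T_k$, and one component $O$ of $R_J\setminus(T_k\cup B)$ contains both of the following:

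- an arc along which $D$ changes sign;
- the two rectangles $\{u=0,\ 3<\pm\tau<4,\ |\zeta|<2\}$.

**Narrowing strips.** By $(**)$, for each $z_0\in[-1,1]$ and each sign, there is a compact interval $G\subset\pm(2,3)$ such that $\{0\}\times G\times\{z_0\}$ consists of contact points. Near this segment, $(p,\tau,\zeta)$ are coordinates. Finitely many such coordinate neighbourhoods serve all $z_0$. For each of them, fix a smooth step function $\chi(\tau)$ that rises from $0$ to $1$ inside $G$ as $|\tau|$ increases.

Let $A$ be a short open interval meeting $[-1,1]$, with midpoint $z_A$. For $0<\epsilon\le1$, put $g=1-(1-\epsilon)\chi$ and consider
$$(\tau,z)\longmapsto(p,\tau,\zeta)=\big(g'(\tau)(z-z_A),\ \tau,\ z_A+g(\tau)(z-z_A)\big).$$
For $\tau\notin G$, read $p=0$ as $u=0$. If $A$ is short enough, independently of $\epsilon$, this embeds the strip $\{0\le\pm\tau\le3\}\times A$ in $B\cap\{\zeta\in A\}$.

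The $\tau$-lines of the strip are horizontal, and the strip is transverse to $D$ because $g>0$. For $|\tau|\le2$ it is the inclusion into $\{u=0\}$. Its far end has width $\epsilon|A|$.

Cover $[-1,1]$ by such intervals $A_1,\dots,A_m\subset(-2,2)$, with those of equal parity disjoint. Use the sign $+$ for odd indices and $-$ for even ones. The strips are then disjoint where $|\tau|\geq2$.

**Reaching the sign change.** Let $e_i$ be a short piece of the $\tau$-line leaving $B$ at $(0,\pm3,z_{A_i})$. Choose disjoint open balls $O_i\subset O$ such that $O_i$ contains the tip of $e_i$, misses the other $e_j$, and contains points of both signs. Thin neighbourhoods of suitable disjoint smooth arcs will do. Apply Lemma 5 three times in each $O_i$. The prolonged arcs $e_i$ are disjoint, and each sees three alternating signs.

Thicken these arcs to thin disjoint bands transverse to $D$. Choose the bands to continue $\{u=0\}$ at their initial edges, and otherwise to lie in $O$. On each band $D$ induces a nonsingular foliation, having $e_i$ as a leaf.

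Now take $\epsilon$ small. All leaves starting at the far end of the $i$-th strip then run along the whole band and see the same three signs. Parametrise them by $3\le|\tau|<4$.

Together with the square $(-2,2)^2\subset\{u=0\}$, the extended strips give an injective immersion of the comb
$$(-2,2)^2\ \cup\bigcup_{i\text{ odd}}(0,4)\times A_i\ \cup\bigcup_{i\text{ even}}(-4,0)\times A_i$$
into $R_J$. After shrinking the comb slightly, it is an embedding. It is transverse to $D$, has horizontal $\tau$-lines, and meets $T_k$ only inside $Q$.

Thicken this surface to a chart, keeping the old chart and the old fields near $Q$. Extend $X$ as a section of $D\cap\ker du$ equal to $\partial_\tau$ on the surface. Extend $Y$ as a horizontal field with $Yu=1$. Straightening gives (W1) and (W2), and the alternating signs give (W3).

This completes the proofs of Proposition 4 and Theorem A. ∎

## 6. Proof of Theorem B

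Write $D=\ker\alpha$, with $\alpha\wedge d\alpha\ge0$. The confoliations below are all $C^\infty$-close to $D$. Hence they are bracket-generating, and orthogonal projection identifies their formal knot classes. We transfer rigidity to $D$ from a nearby contact structure.

### Step 1: deformation to a contact structure

We adapt a construction of Eliashberg and Thurston [ET]. By Lemma 2 and straightening, every point is the origin of a chart in which $D=\ker(dz-C\,du)$ and $C$ is nonconstant on every $\tau$-segment. Reversing $\tau$ if necessary, we have $C_\tau\ge0$. So $C$ is strictly increasing in $\tau$.

Choose $\tau_-<0<\tau_+$ with $C_\tau(0,\tau_\pm,0)>0$. Choose $\beta(\tau)$ with $\beta'>0$ on $[\tau_-,\tau_+]$, whose support is a slightly larger interval. Choose $\chi(u,z)\ge0$ with small support and $\chi(0)>0$. For small $s\ge0$, the *elementary deformation*
$$C^s=C+s\chi\beta$$
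satisfies $C^s_\tau\ge C_\tau/2$. For $s>0$ it is contact on $\Omega=\{\chi>0,\ \tau\in\operatorname{supp}\beta\}$.

For any confoliation near $D$, Lemma 2 and straightening give a nearby chart in which the same $\chi$ and $\beta$ work. Cover $M$ by the interiors of finitely many sets $\Omega$, and perform small elementary deformations successively. This gives a path of confoliations $\ker\alpha^s$, $s\in[0,1]$, from $D$ to a contact structure $\xi$. We can keep all $\alpha^s$ as close to $\alpha$ as we wish.

Apply each of these elementary deformations to $\alpha$ itself, and let $\omega$ be the sum of their derivatives at $s=0$. At a non-contact point, each summand contributes a positive multiple of $\chi\beta'\ge0$ to $\alpha\wedge d\omega+\omega\wedge d\alpha$, and at least one contribution is positive. So if the $\alpha^s$ are close enough to $\alpha$, then
$$\xi^s_\epsilon=\ker\big(\alpha^s+\epsilon(1-s)\omega\big)\tag{4}$$
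is contact for all $s\in[0,1]$ and all small $\epsilon>0$.

### Step 2: lifting knots along the deformation

We claim that every Legendrian knot of $\xi$ can be continued back to $D$ through regular horizontal knots of the confoliations $\ker\alpha^s$, allowing pauses in $s$. It suffices to treat one elementary deformation $D^s$, $0\le s\le s_1$, and a knot $\gamma\in\mathcal E(D^{s_1})$.

By strict monotonicity, there is a continuous family of homeomorphisms $H^s$ that preserve $u,z$, equal the identity outside $\Omega$, and satisfy
$$C^s\circ H^s=C^{s_1}.$$
Let $G$ be the preimage under $H^0$ of the set of contact points of $D^0$. It is open and dense. For $x\in G$, the point $H^s(x)$ is a contact point of $D^s$ for every $s$: for $s>0$, it either lies in $\Omega$ or equals $H^0(x)$. So on $G$ the $H^s$ form a smooth family of contact embeddings.

The knot $\gamma$ contains a contact point. By a small isotopy, arrange that a short arc $\gamma(I_0)$ lies in $G$, as the zero section of a Darboux chart. The maps $H^s$ transport this chart to all $s$. Any small horizontal perturbation of the complementary arc can then be closed up over $I_0$, by interpolating between 1-jet graphs.

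Regard the complementary arc as an orbit of a time-dependent horizontal field, of the form $u'Y+\tau'\partial_\tau$ while the arc is near $\bar\Omega$. Perturb $u$ to have finitely many critical times there. The position at a given time depends diffeomorphically on the initial point. So a generic small change of the initial point puts all the critical points in $G$. After closing up, we have $u'\ne0$ whenever $\gamma\in\bar\Omega\setminus G$.

Cover this compact set of times by the interiors of finitely many disjoint closed intervals $I_j$, $j\geq1$, that miss $I_0$ and on which $u'\ne0$. Outside their interiors, $H^s\gamma$ is a smooth $D^s$-horizontal immersion. On $I_j$ it has the form $(u,\tau^s,z)$, with $\tau^s$ continuous and
$$z'=C^s(u,\tau^s,z)u'.$$

Replace $\tau^s$ by a uniformly close smooth family, unchanged near $\partial I_j$ and at $s=s_1$. Solve the differential equation again along the complement of $I_0$, and close up over $I_0$.

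The resulting horizontal loops are uniformly close to the injective loops $H^s\gamma$. They are $C^1$-close to them outside the $I_j$, and are graphs over $u$ on the $I_j$. So they are embedded. They contain contact points, so they are regular. This proves the claim.

### Step 3: rigidity

Suppose that $\pi_0\mathcal E(D)\to\pi_0\mathcal F(D)$ is bijective.

*If $\xi$ is tight,* realise a formal unknot with Thurston–Bennequin invariant $0$ by a knot in $\mathcal E(D)$. For small $\epsilon$, it persists to a Legendrian unknot of $\xi^0_\epsilon$ with the same invariant. By (4) and Gray's stability theorem, this contact structure is isotopic to $\xi$. But Legendrian unknots in tight contact manifolds have invariant at most $-1$ [E2], a contradiction.

*If $\xi$ is overtwisted,* it has a Legendrian knot $L$ with tight complement. Indeed, the connected binding of a supporting open book has tight complement [EV, proof of Lemma 3.1], and so do its Legendrian approximations [Et, Proposition 1.2].

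There is also a formally isotopic Legendrian knot $L'$ with overtwisted complement. To construct it, fix an overtwisted disc, and perform a full Lutz twist away from that disc and from $L$. The new contact structure is overtwisted on $M\setminus L$. It is homotopic to $\xi$ through plane fields fixed near the disc and near $L$ [Ge]. By Eliashberg's theorem [E1], the inclusion of positive contact structures into plane fields, both with a fixed overtwisted disc, is a weak homotopy equivalence. So this homotopy can be deformed, relative to its ends, to a path of contact structures. Pulling back $L$ by the Gray isotopy gives $L'$ and a formal isotopy from $L$ to $L'$.

By Step 2, continue $L$ and $L'$ to knots in $\mathcal E(D)$. These are formally isotopic, hence isotopic in $\mathcal E(D)$ by assumption. We obtain a path of regular horizontal knots from $L$ to $L'$, lying over the confoliations $\ker\alpha^s$ as $s$ goes from $1$ to $0$ and back.

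For small $\epsilon$, this path persists to the contact structures (4), with its ends unchanged. The Gray isotopy of (4) turns it into a Legendrian isotopy from $L$ to $L'$ in $\xi$. Legendrian isotopies extend to contact isotopies, so the two complements are contactomorphic. One is tight and the other is overtwisted, a contradiction. ∎

## References

[Be] D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108 (1983).

[Bh] A. Bhowmick, *The h-principle for maps transverse to bracket-generating distributions*, Pacific J. Math. 330 (2024).

[BH] R. Bryant, L. Hsu, *Rigidity of integral curves of rank 2 distributions*, Invent. Math. 114 (1993).

[CP] R. Casals, Á. del Pino, *Classification of Engel knots*, Math. Ann. 371 (2018).

[Co] J.-M. Coron, *Linearized control systems and applications to smooth stabilization*, SIAM J. Control Optim. 32 (1994).

[E1] Y. Eliashberg, *Classification of overtwisted contact structures on 3-manifolds*, Invent. Math. 98 (1989).

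[E2] Y. Eliashberg, *Contact 3-manifolds twenty years since J. Martinet's work*, Ann. Inst. Fourier 42 (1992).

[EM] Y. Eliashberg, N. Mishachev, *Introduction to the h-principle*, AMS, 2002.

[ET] Y. Eliashberg, W. Thurston, *Confoliations*, AMS, 1998.

[Et] J. Etnyre, *On knots in overtwisted contact structures*, Quantum Topol. 4 (2013); arXiv:1012.3745.

[EV] J. Etnyre, D. S. Vela-Vick, *Torsion and open book decompositions*, Int. Math. Res. Not. (2010); arXiv:0909.3465.

[Ge] H. Geiges, *An introduction to contact topology*, Cambridge University Press, 2008.

[Gr] M. Gromov, *Partial differential relations*, Springer, 1986.

[MP] J. Martínez-Aguinaga, Á. del Pino, *Classification of tangent and transverse knots in bracket-generating distributions*, arXiv:2210.00582.

[Mo] R. Montgomery, *A tour of subriemannian geometries, their geodesics and applications*, AMS, 2002.

[PS] Á. del Pino, T. Shin, *Microflexibility and local integrability of horizontal curves*, Math. Nachr. (2024); arXiv:2009.14518.

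[So] E. Sontag, *Universal nonsingular controls*, Systems Control Lett. 19 (1992).
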